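\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\lmod}{\backslash}
\newcommand{\form}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Theta Lifting and Orthogonal Projection]{Irreducibility of
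  Unitary Theta Lifts by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{theta lift; first occurrence; incomplete Eisenstein series;
  doubling method}

\begin{abstract}
  We give a short global proof that, for a unitary dual pair, a nonzero
  cuspidal theta lift of an irreducible cuspidal representation is
  irreducible and lifts back to the original representation up to a
  twist. An orthogonal projection in $L^2$ takes the place of the
  regularised Siegel-Weil formula. Neither the analytic continuation of
  Eisenstein series nor local Howe duality is used.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this article is to give a simpler proof of the
irreducibility of the first occurrence in the global theta
correspondence for unitary groups. Consider a quadratic extension $E/k$
of number fields, a skew-Hermitian $E$-space $X$ and a Hermitian
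$E$-space $Y$, with unitary groups $G(X)$ and $G(Y)$. Theta lifts between
these groups depend on an additive character $\psi$ and on two splitting
characters $\chi_1,\chi_2$. Take an irreducible cuspidal representation
$\pi$ of $G(X)$ whose lift $\Sigma=\theta_{X,\psi}^Y(\pi)$ is nonzero and
cuspidal. Then $\Sigma$ is irreducible (Thm.~\ref{thm:irred}). Moreover
the lift of $\chi_2^{-1}\Sigma$ with respect to $\psi^{-1}$ is
$\chi_1\pi$ on $G(X)$, is zero lower in the Witt tower of $X$, and is
orthogonal to cusp forms higher in that tower
(Thm.~\ref{thm:involution}). There is no restriction on the dimensions,
the Witt indices or the local components.

These theorems are due to Wu \cite{Wu}, who adapted the method used for
symplectic-orthogonal pairs by M\oe glin \cite{M1,M2} and by Jiang and
Soudry \cite{JS}. Wu's proof rests on Ichino's regularised Siegel-Weil
formula \cite{Ich}. It also needs the invariant distribution theorem,
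results on degenerate principal series at all places, and a study of the
constant terms of residues of Eisenstein series. A second route is that
of Kudla and Rallis \cite[Sec.~7]{KR}: a cuspidal lift is semisimple, so
it is irreducible once local Howe duality is known at every place. That
deduction is brief because the work lies in the local theorem
\cite{H89,Wal,Min,GT}. It also concerns isomorphism classes only, so it
does not by itself show that lifting back returns the space $\pi$ rather
than another copy of it.

The proof below uses none of these results. Its inputs are the defining
formulae of the Weil representation, the basic facts of reduction theory
(including Godement's convergence criterion), and the Hasse principle for
Hermitian forms.

Here is the idea. Both theorems follow formally from an orthogonality
relation between theta lifts (Prop.~\ref{prop:orth}). By doubling, the
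inner product in question is a period $\nu$ of a theta integral on a
group $\rU(N,N)$. To show that it vanishes we need no formula for the
theta integral. It is enough to place it in a closed subspace of $L^2$ on
which $\nu$ vanishes, and we take the closure $\cE$ of the incomplete
Siegel Eisenstein series. For $N>\dim Y$ a theta series is square
integrable, so we can project it to $\cE$. For suitable test functions
the projection sees only the term $x=0$ of the series, and is therefore
invariant under $G(Y)(\A)$. This invariance determines its Fourier
coefficients up to one scalar and forces it to be a nonzero multiple of
the theta integral (Thm.~\ref{thm:projection}). The hyperbolic planes
that we adjoin to make $N$ large serve a second purpose. They carry an
auxiliary test function which makes the theta integral converge
absolutely, while the given test functions stay arbitrary.

Several steps are borrowed. Going up the Witt tower and returning by a
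constant term, and deducing irreducibility from the involutive property,
are M\oe glin's ideas. The tower property is due to Rallis \cite{Ral},
and Sec.~\ref{sec:tower} is a condensed form of the mixed model
computation in \cite{Wu}. The last step of Lemma~\ref{lem:period} is the
orbit analysis of Piatetski-Shapiro and Rallis \cite{PSR}.
Lemma~\ref{lem:unique} is a simple case of the uniqueness arguments of
\cite{Weil,H81,KR,Li}. Lemma~\ref{lem:pairing} uses the principle behind
Siegel's mean value theorem \cite{S45}, and is an analogue of the
classical fact that the theta series in one genus have the same
Eisenstein part. Restricting supports at one place is a familiar device;
see for instance \cite{YZZ}. What we add is the projection argument, and
the observation that its weak conclusion is all that the theorems
require.

\section{Notation}
\label{sec:notation}

Write $\A$ for the adeles of $k$ and $|\cdot|$ for the idele norm of $E$.
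For a $k$-group $G$ put $[G]=G(k)\lmod G(\A)$; it has volume one if $G$
is unipotent. The spaces $X$ and $Y$ are nondegenerate, of dimensions $n$
and $m$. We abbreviate $H=G(Y)$. This group acts on the left, and $G(X)$
acts on the right. For $a\in\Z$, the space of dimension $n+2a$ in the
Witt tower of $X$, if there is one, is denoted by $X_a$. The space $X$
with its form negated is $X'$. Isotropic means totally isotropic. A tuple
$y\in Y^a$ has Gram matrix $\form{y}{y}\in\Her_a(k)$ and spans a subspace
$L(y)\subset Y$.

We fix a nontrivial character $\psi$ of $k\lmod\A$, and characters
$\chi_1,\chi_2$ of $E^\times\lmod\A_E^\times$ whose restrictions to
$\A^\times$ are the $m$-th and $n$-th powers of the quadratic character
of $E/k$. They define characters of unitary groups through the
determinant.

Automorphic forms are $K$-finite, and representations are
$(\mathfrak g,K_\infty)\times G(\A_f)$-modules. We use the following
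standard facts about a unitary group $G$ \cite[Chap.~I]{MW}.
\begin{enumerate}
\item[(R1)] The volume of $[G]$ is finite. Cusp forms are rapidly
  decreasing, and they form an orthogonal direct sum of irreducible
  admissible representations, whose closures in $L^2([G])$ are
  $G(\A)$-stable.
\item[(R2)] The space $[G]$ is covered by a Siegel set. Its elements have
  the form $tc$, where $c$ lies in a fixed compact set and $t$ is a
  positive real diagonal matrix, placed at the archimedean places, on
  which the positive roots are bounded below. Let $\delta$ be the modular
  character of the minimal parabolic subgroup. A function on $[G]$ which
  is $\ll\delta(t)^{1-\epsilon}$ on the Siegel set for some $\epsilon>0$
  is integrable. The same holds for the quotient $[\GL_N]^1$ of
  $\{A\in\GL_N(\A_E):|\det A|=1\}$ by $\GL_N(E)$.
\item[(R3)] For $\eta\in C_c^\infty(G(\A))$ and $F\in L^2([G])$, right
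  convolution satisfies $|R(\eta)F(g)|\ll_\eta\|g\|^{O(1)}\|F\|_2$.
\end{enumerate}

\section{Weil Representation}
\label{sec:weil}

This section recalls standard formulae. They can be found in
\cite[Chap.~2]{MVW}, \cite{Kud} and \cite{HKS}.

\subsection{Theta Lifts and Their Adjoints}
\label{sec:lifts}

Let $\omega=\omega_{X,Y,\psi}$ be the Weil representation of
$G(X)(\A)\times H(\A)$ attached to $\psi$ and $(\chi_1,\chi_2)$. Its
Schwartz space $\cS_{X,Y}$ also carries the Heisenberg operators
$\rho(z)$, $z\in(Y\otimes_EX)(\A)$, and the theta functional $\theta$.
Put $\theta(g,h,\phi)=\theta(\omega(g,h)\phi)$. On Siegel sets every
continuous seminorm of $\omega(g,h)\phi$ grows at most polynomially. For
cusp forms $f$ on $G(X)$ and $F$ on $H$ define
\[
  \theta_\phi f(h)=\int_{[G(X)]}\theta(g,h,\phi)f(g)\,dg,\qquad
  \theta_\phi^*F(g)=\int_{[H]}\overline{\theta(g,h,\phi)}F(h)\,dh.
\]
These operators are adjoint for the Petersson products:
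\begin{equation}\label{eq:adjoint}
  \form{\theta_\phi f}{F}=\form{f}{\theta_\phi^*F}.
\end{equation}
The lift $\theta_{X,\psi}^Y(\pi)$ is the space of automorphic forms
spanned by the $\theta_\phi f$, with $f\in\pi$ and with $\phi$ finite
under the maximal compact subgroup of the target group. Such $\phi$ are
dense. So if the lift is zero or cuspidal, then $\theta_\phi f$ is zero
or cuspidal for every $\phi$, and allowing every $\phi$ does not change
the $L^2$-closure of a cuspidal lift. The lift $\theta_{Y,\psi}^X$ is
defined in the same way, with the same kernel $\theta(g,h,\phi)$.

Complex conjugation inverts $\psi$, $\chi_1$ and $\chi_2$, and passing
from $\chi_i^{-1}$ to $\chi_i$ twists the action by $\chi_i\circ\det$.
Negating the form has the effect of inverting $\psi$. Thus
\begin{equation}\label{eq:conjugate}
  \omega_{X',Y,\psi}\cong\omega_{X,Y,\psi^{-1}}
  \cong(\chi_1\boxtimes\chi_2)\otimes\overline{\omega_{X,Y,\psi}}.
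\end{equation}
In particular, for a cuspidal representation $\sigma$ of $H$, the lift
formed with the operators $\theta_\phi^*$ is
\begin{equation}\label{eq:backlift}
  \Theta_X^*(\sigma):=\chi_1^{-1}\theta_{Y,\psi^{-1}}^X(\chi_2^{-1}\sigma).
\end{equation}

The Weil representation of an orthogonal sum of skew-Hermitian spaces
restricts to the tensor product of those of the summands. Here $\chi_1$
is the same throughout, and the characters $\chi_2$ multiply. All these
identifications respect $\rho$ and $\theta$. Finally, scaling the forms
by an element of trace zero and by its inverse interchanges
$(X,\chi_1)$ and $(Y,\chi_2)$, so every result has a symmetric version.

\subsection{Schr\"odinger Model}
\label{sec:schrodinger}

Let $W$ be a split skew-Hermitian space of dimension $2N$, and use the
characters $(\chi_1,1)$. The stabiliser $P\subset G(W)=\rU(N,N)$ of a
Lagrangian $W^-$ consists of the usual elements $\mm(A)\nn(B)$, with
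$A\in\GL_N(E)$ and $B\in\Her_N$. In suitable coordinates the action on
$\cS(Y^N(\A))$ is
\begin{align*}
  \omega(h)\Phi(x)&=\Phi(h^{-1}x),\\
  \omega(\mm(A))\Phi(x)&=\chi_1(\det A)|\det A|^{m/2}\Phi(xA),\\
  \omega(\nn(B))\Phi(x)&=\psi(\tr(\form{x}{x}B))\Phi(x).
\end{align*}
The Weyl element $w$ acts at each place by a multiple of the Fourier
transform, and $\theta(\Phi)=\sum_{x\in Y^N}\Phi(x)$.

\subsection{Mixed Model}
\label{sec:mixed}

For an isotropic subspace $\ell$ of either space, let $U_\ell$ be the
unipotent radical of its stabiliser. Suppose that
$X=\ell^+\oplus Z\oplus\ell$, where $\ell^+$ and $\ell$ are dual
isotropic subspaces of dimension $a$ and $Z$ is orthogonal to both. An
element of $\cS_{X,Y}$ is then a Schwartz function
$\phi:Y^a(\A)\to\cS_{Z,Y}$, and
$\theta(\phi)=\sum_{y\in Y^a}\theta(\phi(y))$. The group $U_\ell$
consists of elements $u(\mu,B)$ with $\mu\in\Hom_E(\ell^+,Z)$ and
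$B\in\Her_a$. We identify $Y^a$ with $Y\otimes\ell^+$, so that
$\mu(y)\in Y\otimes Z$. Then
\begin{equation}\label{eq:mixed}
\begin{aligned}
  (\omega(g,h)\phi)(y)&=\omega(g,h)(\phi(h^{-1}y))
     &&\text{for } g\in G(Z)(\A),\\
  (\omega(u(\mu,B))\phi)(y)&=\psi(\tr(\form{y}{y}B))\,\rho(\mu(y))\phi(y),\\
  (\rho(z)\phi)(y)&=\psi([y,z])\,\phi(y)
     &&\text{for } z\in(Y\otimes\ell)(\A),
\end{aligned}
\end{equation}
where $[\ ,\ ]$ is the symplectic form of $Y\otimes X$.

\section{Tower Property}
\label{sec:tower}

For isotropic subspaces $L\subset Y$ and $\ell\subset X$ set
\[
  \theta^L(\phi)=\int_{[L\otimes X]}\theta(\rho(z)\phi)\,dz,\qquad
  \theta^\ell(\phi)=\int_{[Y\otimes\ell]}\theta(\rho(z)\phi)\,dz.
\]
By \eqref{eq:mixed} we have $\theta^\ell(\phi)=\theta(\phi(0))$, and this
functional is $U_\ell(\A)$-invariant. By symmetry $\theta^L$ is
$U_L(\A)$-invariant. The same formulae give
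\begin{equation}\label{eq:kernel}
  \int_{[U_\ell]}\theta(\omega(u)\phi)\,du
  =\sum_{y\in Y^a,\ \form{y}{y}=0}\theta^{L(y)}(\phi(y)).
\end{equation}
Indeed the integral over $B$ imposes $\form{y}{y}=0$, and
$\mu\mapsto\mu(y)$ maps onto $L(y)\otimes Z$. Since $[Y\otimes Z]$ is
compact, the sum of the absolute values on the right is bounded by a
continuous seminorm of $\phi$. We may therefore integrate
\eqref{eq:kernel} term by term against cusp forms.

\begin{prop}\label{prop:tower}
  For a cusp form $F$ on $H$ and an isotropic subspace $\ell\subset X$,
  \[
    \int_{[U_\ell]}\theta_\phi^*F(ug)\,du
    =\int_{[H]}\overline{\theta^\ell(\omega(g,h)\phi)}F(h)\,dh.
  \]
  The lowest nonzero lift of a cuspidal representation in a Witt tower is
  cuspidal. The symmetric statements hold for the lifts $\theta_\phi f$.
\end{prop}

\begin{proof}
  We may take $g=1$. Apply \eqref{eq:kernel} to $\omega(h)\phi$ and let
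  $\Psi_L(h)$ be the sum of the terms with $L(y)=L$. The term $L=0$ gives
  the right hand side. The $H(k)$-orbit of a subspace $L\ne0$, with
  stabiliser $H_L$, contributes
  \[
    \int_{H_L(k)\lmod H(\A)}\overline{\Psi_L(h)}F(h)\,dh.
  \]
  The group $U_L(\A)$ fixes every $y\in L^a$ and the functional
  $\theta^L$. So $\Psi_L$ is left $U_L(\A)$-invariant, and the integral
  vanishes by the cuspidality of $F$. This proves the formula. Its right
  hand side is $\theta_{\phi(0)}^*F(1)$, a value of a lift to $G(Z)$.
  Hence all constant terms vanish when all lower lifts do.
\end{proof}

\section{Projection of Theta Series}
\label{sec:projection}

In this section $G=G(W)=\rU(N,N)$ is as in Sec.~\ref{sec:schrodinger}.
For $g=\mm(A)\nn(B)\kappa$, with $\kappa$ in the standard maximal compact
subgroup, put $\hgt(g)=|\det A|$. The modular character of $P$ is
$\hgt^N$. Godement's criterion (see \cite{God} or the proof of
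\cite[II.1.5]{MW}) says that for real $q>N$ the series
$\sum_{\gamma\in P(k)\lmod G(k)}\hgt(\gamma g)^q$ converges to a function
of moderate growth. The part of its constant term that comes from the
open cell is then finite:
\begin{equation}\label{eq:godement}
  \int_{\Her_N(\A)}\hgt(w\nn(B))^q\,dB<\infty\qquad(q>N).
\end{equation}

\emph{From now on assume $N>m$.} Let $P^1$ be the group of elements
$p=\mm(A)\nn(B)$ of $P(\A)$ with $|\det A|=1$, and put
$\chi(p)=\chi_1(\det A)$. Give $P(k)\lmod P^1$ volume one. Let $\cD$ be
the space of smooth functions $\xi$ on $G(\A)$, compactly supported
modulo $P^1$, such that $\xi(pg)=\chi(p)\xi(g)$ for $p\in P^1$. The
incomplete Eisenstein series of $\xi$ is
\[
  \Eis\xi(g)=\sum_{\gamma\in P(k)\lmod G(k)}\xi(\gamma g).
\]
By Godement's criterion $\Eis|\xi|$ has moderate growth.

\begin{lemma}\label{lem:L2}
  The map $\Phi\mapsto\theta(\cdot,1,\Phi)$ is continuous from
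  $\cS(Y^N(\A))$ to $L^2([G])$. Also $\Eis|\xi|\in L^2([G])$ for all
  $\xi\in\cD$.
\end{lemma}

\begin{proof}
  On a Siegel set we have $t=\mm(\diag(t_1,\dots,t_N))$ with all
  $t_i\gg1$. Hence
  $|\theta(tc,1,\Phi)|^2\ll\hgt(t)^m\ll\delta(t)^{m/N}$, the constant
  being the square of a continuous seminorm of $\Phi$. The first
  assertion follows from (R2).

  For the second, bound $|\xi|$ by a multiple of $e\circ\hgt$, where $e$
  is the characteristic function of a compact interval in $\R_{>0}$. For
  $0\le r\le N$ consider the standard parabolic subgroup with Levi factor
  $\GL_{N-r}\times\rU(r,r)$. Its modular character is $|\det|^{N+r}$ on
  the first factor. Let $U_r$ be its unipotent radical and $w_r$ the Weyl
  element $w$ of $\rU(r,r)$. The $w_r$ represent $P(k)\lmod G(k)/P(k)$,
  and $S_r=P\cap w_r^{-1}Pw_r$ equals $U_r\rtimes(\GL_{N-r}\times\GL_r)$.
  Unfolding gives
  \[
    \bigl\|\Eis|\xi|\bigr\|_2^2\ll\sum_{r=0}^N
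    \int_{S_r(k)\lmod G(\A)}e(\hgt(g))\,e(\hgt(w_rg))\,dg.
  \]
  The term $r=0$ is clearly finite. For $0<r<N$ write
  $g=u\,\mm(\diag(A_1,A_2))\nn(B)\kappa$ with $u\in U_r(\A)$ and
  $B\in\Her_r(\A)$. Put $s_i=|\det A_i|$ and $b=\hgt(w_r\nn(B))$. The
  $r$-th term is a constant times
  \[
    \int_{\Her_r(\A)}\int_{\R_{>0}^2}
    e(s_1s_2)\,e(s_1s_2^{-1}b)\,s_1^{-N-r}\,d^\times s_1\,d^\times s_2\,dB
    \ll\int_{\Her_r(\A)}b^{(N+r)/2}\,dB,
  \]
  because the integrand forces $s_1\asymp b^{-1/2}$ and
  $s_2\asymp b^{1/2}$. As $(N+r)/2>r$, this is finite by
  \eqref{eq:godement} for $\rU(r,r)$. For $r=N$ the variable $s_1$ is
  absent. Then $s_2\asymp1$ and $b\asymp1$, and \eqref{eq:godement}
  applies with any $q>N$.
\end{proof}

\begin{rmk}
  The second assertion is not a formality. Its analogue fails for many
  maximal parabolic subgroups \cite{Pf}.
\end{rmk}

Let $\cE$ be the closure of $\Eis\cD$ in $L^2([G])$. It is stable under
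$G(\A)$.

Fix a finite place $v$ of $k$ such that $E_v$ is a field. Call $\Phi$
\emph{regular} if $\Phi(x)=0$ unless $x_v$ spans $Y_v$. Regularity is
preserved by $H(\A)$, by $P(\A)$, and by the elements of $G(\A)$ that are
trivial at $v$. The group $G(k)$ is dense in $G(k_v)$, since the open
Bruhat cell is an open subset of an affine space, and $\Phi$ has an open
stabiliser in $G(k_v)$. So for regular $\Phi$,
\begin{equation}\label{eq:approx}
  \text{for each $g\in G(\A)$ there is $\gamma\in G(k)$ with
  $\omega(\gamma g)\Phi$ regular.}
\end{equation}
Finitely many $\gamma$ suffice for all $g$ in a Siegel set, because there
$g_v$ stays in a compact set.

\begin{lemma}\label{lem:bounded}
  The quantity $\sup_{h\in H(\A)}\sum_{L(x)=Y}|\Phi(h^{-1}x)|$ is a
  continuous seminorm of $\Phi$. If $\Phi$ is regular, then
  $\theta(g,h,\Phi)$ has moderate growth in $g$, uniformly in $h$.
\end{lemma}

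\begin{proof}
  Take $h=tc$ in a Siegel set of $H$. Only $x$ in a fixed lattice of
  $Y^N\otimes_\Q\R$ contribute. Write $x$ as an $m\times N$ matrix in a
  basis of $Y$ in which $t$ is diagonal. No row is zero, and the
  eigenvalues of $t$ are stable under inversion, so
  $\|t^{-1}x\|\gg\|t\|$. Therefore
  $\|x\|\le\|t\|\,\|t^{-1}x\|\ll\|t^{-1}x\|^2$, and the first claim
  follows from the decay of $\Phi$. For the second, take $g$ in a Siegel
  set and apply the first claim to
  $\theta(g,h,\Phi)=\theta(1,h,\omega(\gamma g)\Phi)$, with $\gamma$ as
  in \eqref{eq:approx}.
\end{proof}

For regular $\Phi$ the theta integral
\[
  I(g,\Phi)=\int_{[H]}\theta(g,h,\Phi)\,dh
\]
thus converges absolutely to a continuous function of moderate growth.
The next theorem is our substitute for the Siegel-Weil formula.

\begin{thm}\label{thm:projection}
  If $\Phi$ is regular, then $I(\cdot,\Phi)$ belongs to $\cE$.
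\end{thm}

The proof needs two lemmas.

\begin{lemma}\label{lem:pairing}
  For regular $\Phi$ and $\xi\in\cD$,
  \[
    \form{\theta(\cdot,1,\Phi)}{\Eis\xi}
    =\int_{P^1\lmod G(\A)}\omega(g)\Phi(0)\,\overline{\xi(g)}\,dg.
  \]
\end{lemma}

\begin{proof}
  Unfold the Eisenstein series and put $\Psi=\omega(g)\Phi$. We must show
  that
  \[
    \int_{P(k)\lmod P^1}\theta(p,1,\Psi)\overline{\chi(p)}\,dp
    =\int_{[\GL_N]^1}\sum_{\form{x}{x}=0}\Psi(xA)\,dA
  \]
  equals $\Psi(0)$. The right side converges absolutely by (R2). Indeed,
  for $A=tc$ in a Siegel set,
  \[
    \sum_{x\in Y^N}|\Psi(xA)|\ll\prod_i\max(1,|t_i|^{-m})
    \ll\max_j|t_1\cdots t_j|^m\ll\delta(t)^{m/N},
  \]
  since $|t_1\cdots t_j|^N=\prod_{i\le j<l}|t_i/t_l|$ when $|\det t|=1$.

  We may assume that $\Phi=\Phi_v\otimes\Phi^v$. Fix an isotropic
  subspace $L\ne0$ and consider the contribution of the $x$ with
  $L(x)=L$, as a functional of $\Psi_v$. It is an $\SL_N(E_v)$-invariant
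  measure on the set of tuples that span $L_v$. As $\dim L<N$, this set
  is a single orbit, and it has full Haar measure in $L_v^N$. The
  contribution is therefore a multiple of
  \[
    \beta(g_v)=\int_{L_v^N}\omega(g_v)\Phi_v(x)\,dx.
  \]
  Because $L$ is isotropic, $\beta$ transforms on the left by a character
  of $P(k_v)$. For $p\in P(k_v)$, Fourier inversion shows that
  $\beta(wp)$ is a multiple of the integral of $\omega(p)\Phi_v$ over
  $(L_v^\perp)^N$. This is zero, as no tuple in $L_v^\perp$ spans $Y_v$.
  So the continuous function $\beta$ vanishes on the dense cell
  $P(k_v)wP(k_v)$, and hence everywhere. Only $x=0$ remains.
\end{proof}

\begin{lemma}\label{lem:unique}
  Let $\lambda$ be a continuous functional on the regular functions which
  is invariant under $P(k)$ and $H(\A)$. Then $\lambda$ is a multiple of
  $I(1,\cdot)$.
\end{lemma}

\begin{proof}
  Expand the smooth function $B\mapsto\lambda(\omega(\nn(B))\Phi)$ on
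  $[\Her_N]$ in a Fourier series. This gives
  $\lambda=\sum_{T\in\Her_N(k)}\lambda_T$, where $\lambda_T$ is
  continuous, is $H(\A)$-invariant, and transforms under $\nn(B)$ by
  $\psi(\tr(TB))$. On pure tensors, fix all components but the one at a
  place $v'$. Then $\lambda_T$ becomes a distribution supported on the
  fibre
  \[
    \Omega_{T,v'}=\{x\in Y_{v'}^N:\form{x}{x}=T\}.
  \]
  If $v'$ is archimedean, differentiation in $B$ shows that it is even
  killed by the entries of $\form{x}{x}-T$.

  Suppose that $\lambda_T\ne0$. At the place $v$ the fibre must contain a
  spanning tuple, so $T$ has rank $m$. At every place $v'$ the fibre is
  then nonempty and consists of spanning tuples. These are the isometries
  from $E_{v'}^N/\operatorname{rad}T$ onto $Y_{v'}$, so $H(k_{v'})$ acts
  simply transitively on the fibre. The Gram map has constant rank on the
  open set of spanning tuples, which is one $\GL_N(E_{v'})$-orbit. Hence
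  no transverse derivatives occur at archimedean places. It follows that
  in each variable $\lambda_T$ is a multiple of the invariant measure on
  $\Omega_{T,v'}$.

  Hermitian spaces that are isometric at all places are isometric
  \cite{Lan}. So $T=\form{x}{x}$ for some rational $x$ with $L(x)=Y$,
  which is unique up to $H(k)$. For any such $x$ put
  \[
    O_x(\Phi)=\int_{H(\A)}\Phi(h^{-1}x)\,dh.
  \]
  This converges by Lemma~\ref{lem:bounded}, it is not identically zero
  on regular functions, and it is the product of the local invariant
  measures. Two pure tensors differ at finitely many places, and pure
  tensors span a dense subspace. Thus
  $\lambda_{\form{x}{x}}=c(x)O_x$ for a scalar $c(x)$. Invariance of
  $\lambda$ under $\mm(A)$ gives $c(xA)=c(x)$ for $A\in\GL_N(E)$. This
  group is transitive on the spanning tuples, so $c(x)$ is a constant
  $c$. Finally
  \[
    \lambda(\Phi)=c\sum_{x\in H(k)\lmod\{x\,:\,L(x)=Y\}}O_x(\Phi)
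    =c\,I(1,\Phi).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
  For any $\Phi$ let $J(\Phi)$ be the orthogonal projection of
  $\theta(\cdot,1,\Phi)$ to $\cE$. The map $J$ is continuous and
  $G(\A)$-equivariant. By Sobolev's lemma $J(\Phi)$ is a smooth function
  and $\lambda(\Phi)=J(\Phi)(1)$ is a continuous functional. It is
  $G(k)$-invariant.

  The right side of the formula in Lemma~\ref{lem:pairing} does not
  change when $\Phi$ is replaced by $\omega(h)\Phi$. So
  $J(\omega(h)\Phi)=J(\Phi)$ for regular $\Phi$, and
  Lemma~\ref{lem:unique} gives $\lambda=c\,I(1,\cdot)$ on regular
  functions. For regular $\Phi$ and $\gamma$ as in \eqref{eq:approx} we
  get
  \[
    J(\Phi)(g)=\lambda(\omega(\gamma g)\Phi)
    =c\,I(\gamma g,\Phi)=c\,I(g,\Phi).
  \]
  It remains to see that $c\ne0$. Choose a regular $\Phi$ with nonzero
  integral, so that $\omega(w)\Phi(0)\ne0$. Take
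  $\xi(g)=e(\hgt(g))\,\omega(g)\Phi(0)$, where now
  $e\in C_c^\infty(\R_{>0})$ is nonnegative and $e(\hgt(w))>0$. The
  pairing in Lemma~\ref{lem:pairing} is then positive, so $J(\Phi)\ne0$.
\end{proof}

\section{Theta Correspondence}
\label{sec:correspondence}

\subsection{Doubling Method}
\label{sec:doubling}

Let $\pi$ be an irreducible cuspidal representation of $G(X)$ and let
$f_2\in\pi$. Let $f_1$ be a cusp form on $G(X_a)$, where $a$ may have
either sign. Assume that
\begin{equation}\label{eq:hyp}
  a\ne0\qquad\text{or}\qquad a=0\ \text{ and }\ f_1\perp\pi.
\end{equation}
The space $V=X_a\oplus X'$ is split. Adjoin $m+1$ hyperbolic planes to
form $W=\ell^+\oplus V\oplus\ell$. Then $\dim W=2N$ with $N>m$, so
Sec.~\ref{sec:projection} applies to $G=G(W)$. Put $U=U_\ell$ and
$G'=G(X_a)\times G(X')\subset G(V)$. For a continuous function $F$ of
moderate growth on $[G]$ define
\[
  \nu(F)=\int_{[G']}\int_{[U]}F(u(g_1,g_2))\,
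  f_1(g_1)\overline{\chi_1(g_2)f_2(g_2)}\,du\,dg_1\,dg_2.
\]

\begin{lemma}\label{lem:period}
  If $F\in\cE$ is continuous and of moderate growth, then $\nu(F)=0$.
\end{lemma}

\begin{proof}
  Step 1. It suffices to treat $F=\Eis\xi$. Indeed, for
  $\eta\in C_c^\infty(G(\A))$ the functional $\nu\circ R(\eta)$ is
  bounded on $L^2([G])$ by (R3), and $R(\eta)$ preserves $\Eis\cD$. If
  $\nu$ vanishes on $\Eis\cD$, then $\nu(R(\eta)F)=0$ for all $F\in\cE$.
  Now let $\eta$ run through an approximate identity and use dominated
  convergence.

  For a Lagrangian $\Lambda=W^-\gamma$ of $W$ put
  $\xi_\Lambda(g)=\xi(\gamma g)$. Then $\Eis\xi=\sum_\Lambda\xi_\Lambda$,
  and
  \begin{equation}\label{eq:rules}
    \xi_\Lambda(\gamma g)=\xi_{\Lambda\gamma}(g),\qquad
    \xi_\Lambda(pg)=\chi_1({\det}_\Lambda\,p)\,\xi_\Lambda(g)
  \end{equation}
  for rational $\gamma$ and for adelic $p$ stabilising $\Lambda$ with
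  $|{\det}_\Lambda\,p|=1$. (Here we use
  $\chi_1(\bar z^{-1})=\chi_1(z)$.) The rearrangements below are
  legitimate because $\Eis|\xi|$ has moderate growth.

  Step 2. We show that the constant term along $U$ is a sum of the same
  kind on $G(V)$. The projection of $\Lambda\cap(V\oplus\ell)$ to $V$ is
  a Lagrangian $M$ of $V$; write $\Lambda\mapsto M$. On $G(V)(\A)$ the
  constant term is $\sum_M\xi'_M$, where
  \[
    \xi'_M(g)=\int_{[U]}\sum_{\Lambda\mapsto M}\xi_\Lambda(ug)\,du.
  \]
  We claim that the $\xi'_M$ satisfy \eqref{eq:rules}. The first rule is
  clear. By Witt's theorem, the orbit of $\Lambda$ under the stabiliser
  of $\ell$ is determined by $\dim(\Lambda\cap\ell)$. So that orbit
  contains the sum of a Lagrangian of $\ell^+\oplus\ell$ and one of $V$,
  and the Levi factor preserves such sums. Hence each $U(k)$-orbit above
  $M$ contains a Lagrangian $\Lambda=D\oplus M$ with
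  $D\subset\ell^+\oplus\ell$. If $S$ is its stabiliser in $U$, the orbit
  contributes
  \[
    \int_{S(\A)\lmod U(\A)}\xi_\Lambda(ug)\,du.
  \]
  Let $p\in G(V)(\A)$ stabilise $M$, with $|{\det}_M\,p|=1$. Then $p$
  stabilises $\Lambda$ with the same determinant, and it normalises
  $U(\A)$ and $S(\A)$. It preserves their Haar measures, the moduli being
  powers of $|{\det}_M\,p|$. Conjugating $u$ by $p$ gives the second
  rule.

  Step 3. Unfold along the $G'(k)$-orbits of the $M$. The orbit of $M$,
  with stabiliser $G'_M$, contributes to $\nu(\Eis\xi)$ the integral
  \[
    \int_{G'_M(k)\lmod G'(\A)}\xi'_M(g_1,g_2)\,
    f_1(g_1)\overline{\chi_1(g_2)f_2(g_2)}\,dg_1\,dg_2.
  \]
  Suppose that $\ell'=M\cap X_a\ne0$. The group
  $U_{\ell'}\subset G(X_a)$ moves each vector of $M$ by an element of
  $\ell'$. So it is a normal subgroup of $G'_M$, and $\xi'_M$ is left
  invariant under its adelic points. The integral vanishes since $f_1$ is
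  cuspidal. If $M\cap X'\ne0$, the same argument applies to $f_2$.

  In the remaining case $M$ injects into both summands of $V$. Then $a=0$
  and $M$ is the graph of an isometry, so we may take $M$ to be the
  diagonal. Its stabiliser is the diagonal copy of $G(X)$, under which
  $\xi'_M$ transforms by $\chi_1$. We obtain the inner integral
  \[
    \int_{[G(X)]}f_1(gg_1)\overline{f_2(gg_2)}\,dg,
  \]
  which is zero by \eqref{eq:hyp}.
\end{proof}

\subsection{Main Theorems}
\label{sec:main}

\begin{thm}\label{thm:involution}
  Let $\pi$ be an irreducible cuspidal representation of $G(X)$ whose
  lift $\Sigma=\theta_{X,\psi}^Y(\pi)$ is nonzero and cuspidal. Then the
  space $\theta_{Y,\psi^{-1}}^{X_a}(\chi_2^{-1}\Sigma)$ is
  \begin{enumerate}
  \item equal to $\chi_1\pi$ if $a=0$;
  \item orthogonal to every cusp form on $G(X_a)$ if $a>0$;
  \item zero if $a<0$.
  \end{enumerate}
\end{thm}

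\begin{thm}\label{thm:irred}
  Under the same hypotheses $\Sigma$ is irreducible.
\end{thm}

The character $\psi$ is arbitrary, and by Sec.~\ref{sec:lifts} each
theorem implies its counterpart with $(X,\chi_1)$ and $(Y,\chi_2)$
interchanged. Both come from the following orthogonality relation.

\begin{prop}\label{prop:orth}
  Suppose that $\theta_{X,\psi}^Y(\pi)$ is cuspidal. Let $f_2\in\pi$, and
  let $f_1$ be a cusp form on $G(X_a)$ satisfying \eqref{eq:hyp}. Then
  \[
    \form{\theta_{\phi_1}f_1}{\theta_{\phi_2}f_2}=0
  \]
  for all $\phi_1\in\cS_{X_a,Y}$ and $\phi_2\in\cS_{X,Y}$.
\end{prop}

\begin{proof}
  Use the characters $(\chi_1,1)$ for $V$ and $W$. By
  Sec.~\ref{sec:lifts} we may regard $\phi_1\otimes\overline{\phi_2}$ as
  an element of $\cS_{V,Y}$, and
  \[
    \omega((g_1,g_2),h)(\phi_1\otimes\overline{\phi_2})
    =\chi_1(g_2)\,\omega(g_1,h)\phi_1\otimes\overline{\omega(g_2,h)\phi_2}.
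  \]
  Since $L\otimes V=(L\otimes X_a)\oplus(L\otimes X')$, we also have
  $\theta^L(\phi_1\otimes\overline{\phi_2})
  =\theta^L(\phi_1)\overline{\theta^L(\phi_2)}$ for isotropic
  $L\subset Y$.

  Choose $\varphi\in\cS(Y^{m+1}(\A))$ with $\varphi(0)=1$ whose Fourier
  transform is supported on tuples that span $Y_v$ at $v$. In the mixed
  model of $\cS_{W,Y}$ put
  $\Phi(y)=\varphi(y)\,\phi_1\otimes\overline{\phi_2}$. The Weyl element
  of $G(\ell^+\oplus\ell)$ replaces $\varphi$ by its Fourier transform,
  so it takes $\Phi$ to a regular function in the Schr\"odinger model.
  The conclusions of Lemma~\ref{lem:bounded} and
  Thm.~\ref{thm:projection} are stable under right translation by
  $G(\A)$, and therefore hold for $\Phi$. By Lemma~\ref{lem:period} and
  Fubini's theorem,
  \begin{equation}\label{eq:zero}
    0=\nu(I(\cdot,\Phi))=\int_{[H]}\nu(\theta(\cdot,h,\Phi))\,dh.
  \end{equation}
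  Formula \eqref{eq:kernel} computes the integrand:
  \[
    \nu(\theta(\cdot,h,\Phi))=\sum_{y\in Y^{m+1},\ \form{y}{y}=0}
    \varphi(h^{-1}y)\,F_1^{L(y)}(h)\,\overline{F_2^{L(y)}(h)},
  \]
  where $F_i^L(h)=\int\theta^L(\omega(g_i,h)\phi_i)f_i(g_i)\,dg_i$. By
  Prop.~\ref{prop:tower}, $F_2^L$ is the constant term of
  $\theta_{\phi_2}f_2$ along $U_L$, which is zero for $L\ne0$. Only $y=0$
  is left, so the integrand in \eqref{eq:zero} is
  $\theta_{\phi_1}f_1(h)\,\overline{\theta_{\phi_2}f_2(h)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:involution}]
  Put $\Pi_a=\Theta_{X_a}^*(\Sigma)$. By \eqref{eq:backlift} the space in
  the theorem is $\chi_1\Pi_a$. Prop.~\ref{prop:orth} and
  \eqref{eq:adjoint} show that $\Pi_a$ is orthogonal to every cusp form
  $f_1$ satisfying \eqref{eq:hyp}. This gives (2).

  As $\Sigma\ne0$, \eqref{eq:adjoint} shows that $\Pi_0\ne0$. For the
  least $a$ with $\Pi_a\ne0$, the space $\Pi_a$ is cuspidal by
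  Prop.~\ref{prop:tower}. It cannot be orthogonal to itself, so this $a$
  is $0$. This gives (3). Finally $\Pi_0$ is cuspidal and is orthogonal
  to every cusp form that is orthogonal to $\pi$. Hence
  $0\ne\Pi_0\subset\pi$, and (1) follows because $\pi$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
  By (R1) there is an irreducible subrepresentation
  $\sigma\subset\Sigma$. The space $\Theta_X^*(\sigma)$ is nonzero by
  \eqref{eq:adjoint} and lies in $\Theta_X^*(\Sigma)=\pi$, so it equals
  $\pi$. In other words
  $\theta_{Y,\psi^{-1}}^X(\chi_2^{-1}\sigma)=\chi_1\pi$, which is nonzero
  and cuspidal. The symmetric version of Thm.~\ref{thm:involution}(1),
  applied to $\chi_2^{-1}\sigma$ and $\psi^{-1}$, now gives
  $\Sigma=\theta_{X,\psi}^Y(\pi)=\sigma$.
\end{proof}

\end{document}
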